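\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathfrak M}
\newcommand{\ev}{\operatorname{ev}}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{claim}{Statement (S)}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\title[Concave disks with few orthogonal geodesic chords]
{Strongly concave disks with few orthogonal geodesic chords,\\
and Seifert's conjecture on brake orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The main theorem of arXiv:2002.09687 asserts that a strongly concave Riemannian
$N$-disk satisfying a technical condition has $N$ orthogonal geodesic chords.
We show that this is false. For every $N\ge2$ we construct a disk that satisfies
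all the hypotheses and has exactly one such chord, and for $N=2$ a disk with none.
We then give a short proof of a corrected statement, and of the conditional form
of Seifert's conjecture that it implies. The full conjecture, which had been
deduced from the false theorem, is neither proved nor disproved here.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the results}

\subsection*{Orthogonal geodesic chords}
Let $\overline\Omega$ be a compact domain in a Riemannian manifold of dimension
$N\ge2$. All data in this paper are of class $C^\infty$. A \emph{chord} is a
nonconstant geodesic with its endpoints on $\partial\Omega$ and its other points
in $\Omega$. It is called
\begin{itemize}
\item an \emph{orthogonal geodesic chord} (OGC) if it is orthogonal to
$\partial\Omega$ at both ends;
\item an \emph{O--T chord} if it is orthogonal at one end and tangent at the other;
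\item \emph{special} if it is an O--T chord or is tangent at both ends.
\end{itemize}
A \emph{weak} OGC is a geodesic in $\overline\Omega$ that is orthogonal to
$\partial\Omega$ at both ends and also touches $\partial\Omega$ in between.
Curves are counted as distinct when their images differ. The domain is
\emph{strongly concave} if the Hessian of the distance to the boundary is positive
definite on $T\partial\Omega$.

Lusternik and Schnirelman \cite{LS} found $N$ OGCs in every convex body of $\R^N$.
Bos \cite{bos} extended this to convex Riemannian $N$-disks, and exhibited a
nonconvex plane domain with no OGC. Giamb\`o, Giannoni and Piccione \cite{OT}
replaced convexity by the absence of O--T chords. For concave disks, the main
result of their paper \cite{GGP} (Theorem~3.6 there) is the following.

\begin{claim}
Let $\overline\Omega$ be strongly concave and homeomorphic to the $N$-disk.
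Suppose that, for some $M_0$ with $M_0^2>L^{(2)}(\Omega)$, there is a point
$x_0\in\Omega$ that lies on no special chord whose energy is below a bound
determined by $M_0$. Then $\overline\Omega$ contains $N$ distinct OGCs.
\end{claim}

Here $L^{(2)}(\Omega)$ is a finite constant, recalled in
Section~\ref{sub:sweep}. We set out to find a simpler proof of (S).
No proof exists, because the statement is false.

\begin{main}\label{A}
For every $N\ge2$ there is a strongly concave Riemannian manifold
$\overline\Omega$, diffeomorphic to the $N$-disk, such that:
\begin{enumerate}
\item some point $O\in\Omega$ lies on no special chord, of any length;
\item there is exactly one OGC, and there is no weak OGC.
\end{enumerate}
For $N=2$ there is also a strongly concave disk that satisfies \textup{(1)} and
has neither OGCs nor weak OGCs.
\end{main}

By (1), the hypothesis of (S) holds for every $M_0$. The examples also contradict
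the main theorems of two earlier papers, as stated in their arXiv versions: that a
strongly concave disk without weak OGCs has an OGC \cite{exist}, and that every
strongly concave disk has two \cite{two}.

A correct statement is obtained by assuming something about O--T chords in place of
concavity. A \emph{sweepout} of $\overline\Omega$ is a continuous family of curves
that joins every pair of boundary points, in the sense of Section~\ref{sub:sweep}.

\begin{main}\label{B}
Let $\overline\Omega$ be homeomorphic to the $N$-disk and have a sweepout by curves
of length less than $L$. Then either there are $N$ distinct OGCs of length less
than $L$, or there is an O--T chord of length less than $L/2$.
\end{main}

This is a quantitative form of the main theorem of \cite{OT}, for smooth data. Our
proof needs neither geodesics with obstacle nor nonsmooth critical point theory.

\subsection*{Brake orbits and Seifert's conjecture}
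Consider the equation $\frac{\mathrm D}{\mathrm dt}\dot q=-\nabla V(q)$ on a
Riemannian $N$-manifold. Let $E$ be a regular value of $V$ for which the well
$W=\{V\le E\}$ is homeomorphic to the $N$-disk. A \emph{brake orbit} is a solution
of energy $E$ that comes to rest, necessarily on $\partial W$, at two different
instants. Its \emph{length} is the Jacobi length $\int\sqrt{E-V}\,|\dot q|\,dt$
between consecutive rest points. Seifert \cite{seifert} conjectured that there are
always $N$ distinct brake orbits. This is known for even convex potentials in
$\R^N$ \cite{LZ}, and under conditions that keep multiply covered orbits away from
the minimax levels \cite{BK,GZ}.

In \cite{GGP} the conjecture is deduced from (S), and it has since been quoted as
a theorem, for instance in \cite{LX}. Theorem~\ref{A} invalidates that deduction.
Our examples are not presented as potential wells, and they do not disprove the
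conjecture. \emph{We have not been able to prove it.} The best we obtain is the
following.

\begin{main}\label{C}
Let $W$ have a sweepout by curves of Jacobi length less than $L$. Then either there
are $N$ distinct brake orbits of length less than $L$, or there is a brake orbit of
length less than $L/2$.
\end{main}

So the conjecture holds whenever $W$ has a sweepout by curves shorter than twice
the shortest brake orbit. In substance this is the conditional result of Gluck and
Ziller \cite{GZ}, and we claim no novelty for it. Proposition~\ref{osc} shows that
the second alternative cannot be dropped, even for harmonic oscillators. The same
example shows that the argument of \cite{GGP} cannot be saved by restricting (S) to
Jacobi metrics (Remark~\ref{gap}).

\subsection*{An overview of the proofs}
The plane counterexample is the gap between three mutually tangent round disks of
different radii. Its sides are already concave, and the only lines orthogonal to
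two of them pass through the cusps. A straight ray coming out of a cusp hits the
opposite side obliquely. We round off the cusps and make the new ends concave by a
conformal factor, chosen so that one component of the momentum is monotone inside
each cusp. This rules out OGCs there too. When exactly two radii are equal, one OGC
appears, and rotating about it gives the examples in higher dimension. The idea of
using a nonconvex domain with three corners is due to Bos \cite{bos}.

For Theorem~\ref{B} we attach a cylinder to $\partial\Omega$ and apply the
classical smooth minimax in the resulting complete manifold. Changing the metric in
a collar, so as to reduce to a classical problem, is an idea of \cite{GZ}. The
topological input is the usual one for this problem, see \cite{bos,CGGP}.

\section{Preliminaries}

\subsection{Conformal metrics in the plane}
Let $g=e^{2u}(dx^2+dy^2)$. Angles for $g$ are Euclidean angles. A geodesic $z(s)$,
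parameterized by Euclidean arc length, satisfies
\begin{equation}\label{geo}
\frac{d}{ds}\big(e^u\dot z\big)=e^u\nabla u .
\end{equation}
Hence geodesics are straight where $\nabla u=0$. Also, where $u$ depends only on
the distance to a point, the lines through that point are geodesics.

Let $\nu$ be the Euclidean inner unit normal of a plane domain, and let $\kappa$ be
the Euclidean curvature of its boundary, positive on convex arcs. By \eqref{geo}, a
geodesic tangent to the boundary has curvature vector $(\partial_\nu u)\nu$ at the
point of contact. So the domain is strongly concave for $g$ exactly when
\begin{equation}\label{conc}
\partial_\nu u>\kappa\qquad\text{on the boundary.}
\end{equation}

\subsection{Sweepouts}\label{sub:sweep}
Let $X$ be a manifold and $\Sigma\subset X$ a compact submanifold. A
\emph{sweepout} of $(X,\Sigma)$ is a continuous map
$\Sigma\times\Sigma\ni(A,B)\mapsto\gamma_{A,B}\in C^1([0,1],X)$ with
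\[
\gamma_{A,B}(0)=A,\qquad \gamma_{A,A}\equiv A,\qquad
\gamma_{B,A}(s)=\gamma_{A,B}(1-s).
\]
For $X=\overline\Omega$ or $X=W$ we take $\Sigma=\partial X$. The straight chords of
the round disk are an example.

Write $\F(x)=\int_0^1g(\dot x,\dot x)\,ds$ for the energy. The constant
$L^{(2)}(\Omega)$ of \cite{GGP} is the infimum of $\max_{A,B}\F(\gamma_{A,B})$ over
all sweepouts, with curves of class $H^1$ allowed.

A sweepout with lengths less than $L$ gives one with energies less than $L^2$.
Indeed, reparameterize each curve proportionally to
$\int(g(\dot\gamma,\dot\gamma)+\eta^2)^{1/2}$, with $\eta>0$ small. The new speed is
at most the length plus $\eta$.

\section{The counterexamples}

\subsection{Three tangent disks}
Let $D_1,D_2,D_3\subset\R^2$ be closed round disks, pairwise externally tangent,
with centers $C_k$ and radii $r_k$. Throughout this section
$\{i,j,k\}=\{1,2,3\}$. Let $T$ be the closed triangle $C_1C_2C_3$ with the three
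open disks removed. It is bounded by the three arcs $S_k=T\cap\partial D_k$.

Let $P_k$ be the point where $D_i$ and $D_j$ touch, and let $t_k$ be their common
tangent line there. The incircle of the triangle touches its sides at the points
$P_k$. So the three lines $t_k$ pass through the incenter $O$, which is interior
to $T$. The tangents from $O$ to $D_k$ touch it at $P_i$ and $P_j$, and $S_k$ is
the arc facing $O$. Thus
\begin{equation}\label{facing}
\langle z-C_k,\,O-z\rangle>0\qquad\text{for }z\in S_k\setminus\{P_i,P_j\}.
\end{equation}

\begin{figure}[ht]
\begin{tikzpicture}[scale=2.6]
\filldraw[fill=black!10] (1,0) arc (0:90:1) arc (-90:-53.13:3)
  arc (126.87:180:2) -- cycle;
\draw[dashed] (1,0)--(1,1.172) (0,1)--(1.268,1) (1.8,1.6)--(0.664,0.748);
\fill (1,1) circle (0.015);
\node at (1.07,0.92) {\small$O$};
\node[below] at (1,0) {$P_3$};
\node[left] at (0,1) {$P_2$};
\node[right] at (1.8,1.6) {$P_1$};
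\node at (0.45,0.45) {$D_1$};
\node at (1.55,0.65) {$D_2$};
\node at (0.7,1.4) {$D_3$};
\end{tikzpicture}
\caption{The set $T$ for the radii $1,2,3$. Each line $t_k$ meets the opposite side
obliquely.}
\end{figure}

When working at the $k$-th cusp we use Cartesian coordinates $(x,y)$ with origin
$P_k$, whose $x$-axis is $t_k$ and points towards $O$. Then $C_i=(0,r_i)$,
$C_j=(0,-r_j)$ and $C_k=(d_k,h_k)$ with $d_k>0$. Subtracting the equations
$|C_k-C_i|^2=(r_k+r_i)^2$ and $|C_k-C_j|^2=(r_k+r_j)^2$ gives
\begin{equation}\label{h}
h_k=r_k\,\frac{r_j-r_i}{r_i+r_j}.
\end{equation}
The positive $x$-axis starts in the interior of $T$ and misses $D_i\cup D_j$. It
therefore first meets $\partial T$ at a point $R_k\in S_k\setminus\{P_i,P_j\}$.
By \eqref{h} we have $|h_k|<r_k$, so it crosses $S_k$ transversally. The crossing
is orthogonal if and only if $r_i=r_j$.

We have $T\subset\{x\ge0\}$ and $T\cap\{x=0\}=\{P_k\}$. Hence the \emph{horn}
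$H_k=T\cap\{x\le a\}$ shrinks to $P_k$ as $a\to0$. For small $a$ it is the set
$\{\psi_0(y)\le x\le a\}$, where $\psi_0(y)=\sqrt{2r|y|-y^2}$, with $r=r_i$ for
$y\ge0$ and $r=r_j$ for $y\le0$. Fix $a>0$ so small that, for each $k$:
\begin{itemize}
\item the horns are pairwise disjoint and contain neither $O$ nor $R_k$;
\item the segment $P_kR_k$ misses $H_i\cup H_j$;
\item $a<d_k/2$, and $|\psi_0'(y)|\ge2$ for the values $y\neq0$ that occur in $H_k$.
\end{itemize}
In particular $|y|\le x/2$ in $H_k$. For $0<\varepsilon<a/4$, define the \emph{tip}
$H_k'=T\cap\{x\le4\varepsilon\}$.

\begin{lem}\label{sight}
The following holds if $\varepsilon$ is small enough. Suppose that a half-line
starts in $H_k'$ and stays in $T$ until it reaches $x=a$. Then it continues in the
interior of $T$, outside the horns, up to a point of $S_k$ that belongs to no horn.
There it leaves $T$ transversally, and not orthogonally if $r_i\ne r_j$.
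\end{lem}

\begin{proof}
As $\varepsilon\to0$, any limit of such half-lines starts at $P_k$ and has an
initial segment of length $a$ in $T$. Every half-line from $P_k$ that is not
contained in $t_k$ immediately enters the interior of $D_i$ or of $D_j$. So the
limit is the positive $x$-axis. This half-line has all the stated properties, and
they persist under small perturbations.
\end{proof}

Fix such an $\varepsilon$.

\subsection{The domain and the metric}
To round off the $k$-th cusp, set $p(y)=\varepsilon/2+y^2/d_k$ and take the
regularized maximum
\[
\psi=\tfrac12\big(\psi_0+p+m(\psi_0-p)\big).
\]
Here $m$ is smooth, even and convex, with $m(t)=|t|$ for $|t|\ge\varepsilon/8$.
Then $\psi\ge\psi_0$, and $\psi$ is smooth because it equals $p$ near $y=0$.
In $H_k$ we have $p\le\varepsilon/2+\psi_0/8$. It follows that $\psi=\psi_0$ where
$\psi_0\ge5\varepsilon/7$, and that $\psi<\varepsilon$ elsewhere. Since $\psi'$ is a
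convex combination of $\psi_0'$ and $p'$,
\begin{equation}\label{psi}
y\,\psi'(y)\ge 2y^2/d_k .
\end{equation}

Let $\overline\Omega$ be obtained from $T$ by removing the set $\{x<\psi(y)\}$ from
each horn. Its boundary is smooth. At a point $z=(\psi(y),y)$ of
$\partial\Omega\cap H_k$, the inner normal $\nu$ is a positive multiple of
$(1,-\psi'(y))$. By \eqref{psi},
\begin{equation}\label{nu}
\nu_x>0,\qquad \langle\nu,\,Q-z\rangle>0\quad\text{for all $Q=(q,0)$ with $q>a$.}
\end{equation}
Taking $Q=O$ and using \eqref{facing}, we find $\langle\nu,O-z\rangle>0$ on all of
$\partial\Omega$. Thus $\Omega$ is strictly star-shaped about $O$, and
$\overline\Omega$ is diffeomorphic to a disk.

Next put $Q_k=(d_k,0)$. By \eqref{h}, $Q_k=C_k$ when $r_i=r_j$. Choose a smooth
function $\beta$ that vanishes on $\left]-\infty,-2\varepsilon\right]$ and has
$\beta'>0$ elsewhere. For $\lambda>0$ define
\[
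u(z)=-\lambda\,\beta\big(|z-Q_k|-d_k\big)\quad\text{in }H_k,
\qquad u=0\quad\text{in the rest of }T.
\]
In $H_k$ we have $-x\le|z-Q_k|-d_k\le-x/2$. Therefore $u$ vanishes outside the tips
and is smooth. In $H_k$ its gradient is a nonnegative multiple of $Q_k-z$, and a
positive multiple where $x\le\varepsilon$. In particular
\begin{equation}\label{ux}
\partial_xu\ge0\qquad\text{in }H_k .
\end{equation}

By \eqref{nu}, $\partial_\nu u\ge0$ on $\partial\Omega$. On the three compact arcs
$\partial\Omega\cap\{x\le\varepsilon\}$ we even have $\partial_\nu u\ge c\lambda$,
with $c>0$ independent of $\lambda$. The rest of $\partial\Omega$ lies on the
circles, where $\kappa<0$. So we can fix $\lambda$ so large that \eqref{conc} holds.
Extend $u$ smoothly to the plane. Then $\overline\Omega$ \emph{is strongly concave}
for $g=e^{2u}(dx^2+dy^2)$.

\subsection{The chords}

\begin{lem}\label{ogc}
If $r_i=r_j$, the segment of $t_k$ from $(\psi(0),0)$ to $R_k$ is an OGC. There are
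no other OGCs, and there are no weak OGCs.
\end{lem}

\begin{proof}
If $r_i=r_j$, the line $t_k$ passes through $Q_k=C_k$. So the segment is a geodesic
and is orthogonal to $S_k$. It is orthogonal at its other end because
$\psi'(0)=0$.

Now let $\gamma\colon[0,l]\to\overline\Omega$ be a geodesic, parameterized by
Euclidean arc length, that is orthogonal to $\partial\Omega$ at both ends.

Suppose that $\gamma$ misses the tips. Then it is a straight segment, orthogonal to
two different circles $\partial D_i$ and $\partial D_j$. So it lies on the line
$C_iC_j$. This is impossible, since that line meets $T$ only at $P_k$. Hence
$\gamma$ meets some tip $H_k'$.

Suppose that $\gamma$ stays in $H_k$. By \eqref{geo} and \eqref{ux}, the quantity
$e^u\dot x$ is nondecreasing. But $\dot\gamma(0)=\nu$ and $\dot\gamma(l)=-\nu$, so
by \eqref{nu} it is positive at $0$ and negative at $l$. This is impossible too.

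After reversing $\gamma$ if necessary, it therefore contains a straight arc that
runs in $H_k$ from $x=4\varepsilon$ to $x=a$. By Lemma~\ref{sight}, $\gamma$
continues straight up to $S_k$, where it must end. It ends orthogonally. So
$r_i=r_j$, and this last part of $\gamma$ lies on a line through $C_k=Q_k$.

Such a line is a geodesic in $H_k$. Followed backwards, $\gamma$ thus stays on it
all the way to its initial point $(\psi(y),y)\in H_k$. Orthogonality at that point
says that $(d_k-\psi,-y)$ is parallel to $(1,-\psi')$, that is,
$(d_k-\psi)\psi'=y$. Since $d_k-\psi>d_k/2$, inequality \eqref{psi} forces $y=0$.
So $\gamma$ is the segment in the statement.
\end{proof}

\begin{lem}\label{special}
No special chord passes through $O$.
\end{lem}

\begin{proof}
Suppose that one does, and follow it from $O$ towards an endpoint where it is
tangent to $\partial\Omega$. Straight rays from $O$ cross $\partial\Omega$
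transversally, so this half of the chord must meet a tip. Let $z\in H_k'$ be the
first point where it does.

The half-line from $z$ through $O$ satisfies the hypothesis of Lemma~\ref{sight}.
Hence the other half of the chord is straight and ends transversally on $S_k$. As
the chord is special, it ends orthogonally. Then $r_i=r_j$, and the line carrying
this half contains both $O$ and $C_k$, so it is $t_k$. The chord is therefore the
OGC of Lemma~\ref{ogc}, which is not special.
\end{proof}

\subsection{Proof of Theorem~\ref{A}}
For $N=2$, apply Lemmas~\ref{ogc} and \ref{special}. The radii $(1,2,3)$ give a disk
with no OGC, and the radii $(1,1,2)$ give a disk with exactly one.

For $N\ge3$, start from the radii $(1,1,2)$ and use the coordinates of the third
cusp. Both $\overline\Omega$ and $u$ are symmetric under $y\mapsto-y$. Set
\begin{gather*}
\overline\Omega_N=\big\{(x,Y)\in\R\times\R^{N-1}:(x,|Y|)\in\overline\Omega\big\},\\
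g_N=e^{2u}\big(dx^2+dy^2+e^{2v}y^2\,d\theta^2\big).
\end{gather*}
Here $y=|Y|$, $d\theta^2$ is the round metric of $\mathbb S^{N-2}$, and $v(x,y)$ is
a smooth function vanishing near the axis, to be chosen below. Near the axis, $u$ is
zero or a smooth function of the distance to $C_3$, and the boundary is a paraboloid
or a sphere. So the metric and the boundary are smooth. The domain is strictly
star-shaped about $O$, hence diffeomorphic to the $N$-disk.

Every $2$-plane containing the axis is the fixed set of an isometry that preserves
$\overline\Omega_N$. It is therefore totally geodesic, and it contains the normal to
$\partial\Omega_N$ at each of its boundary points. It cuts $\overline\Omega_N$ in a
copy of $(\overline\Omega,g)$. Every geodesic through $O$, and every geodesic normal
to the boundary, lies in such a plane. So (1) and (2) follow from the plane case,
whatever $v$ is.

It remains to make the boundary strongly concave. In the directions of these planes
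it already is. At the two boundary points on the axis, every tangent direction is of
this kind. So for $v=0$ strong concavity holds in a neighborhood $U$ of those two
points.

Off the axis, $g_N$ is a warped product with warping function $f=e^{u+v}y$. The
Hessian of the distance to the boundary has no mixed terms. On the directions
tangent to $\mathbb S^{N-2}$ it is positive definite exactly when
\[
\partial_\nu\log f=\partial_\nu(u+\log y)+\partial_\nu v>0 .
\]
Let $\rho$ be a smooth function with $\rho=0$ and $\partial_\nu\rho=1$ on
$\partial\Omega$. Let $\chi\ge0$ be smooth, vanish near the axis, and equal $1$ on
$\partial\Omega\setminus U$. Take $v=\mu\chi\rho$, so that
$\partial_\nu v=\mu\chi$ on $\partial\Omega$. The inequality then holds in $U$ for
all $\mu\ge0$, and on the compact set $\partial\Omega\setminus U$ for large $\mu$.
\qed

\section{The minimax argument and proof of Theorem~\ref{B}}

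\subsection{Geodesics orthogonal to a sphere}
Let $X$ be a complete Riemannian manifold and $\Sigma\subset X$ a compact
submanifold. Let $\M$ be the Hilbert manifold of $H^1$-curves $[0,1]\to X$ with
endpoints in $\Sigma$, and let $\M_0$ be the set of constant curves in $\M$. The
group $G=\mathbb Z_2$ acts on $\M$ by reversal of curves. We use two classical
facts.
\begin{enumerate}
\item[(a)] The functional $\F$ is smooth on $\M$ and satisfies the Palais--Smale
condition. Its nonconstant critical points are the geodesics orthogonal to $\Sigma$
at both ends \cite{grove}.
\item[(b)] Let $c>0$, and let $U'$ be a neighborhood of the critical points at level
$c$, which may be empty if there are none. Then for all small $\eta>0$ there is a
$G$-equivariant deformation of $\M$ that fixes $\M_0$ and carries
$\{\F<c+\eta\}\setminus U'$ into $\{\F<c-\eta\}$. This is the equivariant
deformation lemma \cite[Chapter~II]{struwe}.
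\end{enumerate}

\begin{prop}\label{minimax}
Let $\Sigma$ be homeomorphic to $\mathbb S^{N-1}$, and let $(X,\Sigma)$ have a
sweepout with lengths less than $L$. Let $K$ be the set of nonconstant critical
points of $\F$ of length less than $L$. If $K$ is finite, then its elements have at
least $N$ different lengths.
\end{prop}

\begin{proof}
Let $H_G^*$ denote Borel cohomology with coefficients in $\mathbb Z_2$, and let $w$
generate $H^1_G(\mathrm{point})$. Identify $\Sigma$ with $\mathbb S^{N-1}$. Let $G$
exchange the factors of $\Sigma\times\Sigma$, and let $\Delta$ be the diagonal.

The action is free off $\Delta$. The map $(A,B)\mapsto\R(A-B)$ makes
$(\Sigma\times\Sigma\setminus\Delta)/G$ an open $(N-1)$-disk bundle over
$\R P^{N-1}$, with fiber coordinate $(A+B)/2$. By the Thom isomorphism there is a
class
\[
\xi\in H_G^{N-1}(\Sigma\times\Sigma,\Delta)\qquad\text{with}\qquad w^{N-1}\xi\ne0 .
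\]

Let $\ev\colon(\M,\M_0)\to(\Sigma\times\Sigma,\Delta)$ be the endpoint map. For
$c>0$, let $\alpha(c)$ be the least $n\ge0$ such that $w^n\ev^*\xi$ vanishes in
$H_G^*(\{\F<c\},\M_0)$. The function $\alpha$ is nondecreasing.

For small $c$, the map $\ev$ sends $\{\F<c\}$ into the set of non-antipodal pairs.
This set deformation retracts equivariantly onto $\Delta$, so $\alpha(c)=0$. On the
other hand, the reparameterized sweepout of Section~\ref{sub:sweep} is an
equivariant right inverse of $\ev$, and its maximal energy is less than $L^2$. So
$\alpha(c)\ge N$ for some $c<L^2$.

By (b), $\alpha$ is constant near every regular value. It now suffices to show that
$\alpha$ jumps by at most $1$ at a critical value $c\in\left]0,L^2\right[$.

No nonconstant geodesic equals its reverse, since its velocity would vanish at
$s=1/2$. So $G$ acts freely on the finite set $K$. Hence $K$ has an open
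neighborhood $U$, disjoint from $\M_0$, that consists of two disjoint open sets
exchanged by $G$. The class $w$ vanishes on $U$.

Take a closed invariant neighborhood $U'\subset U$ of $K$, and $\eta$ as in (b). Put
$Y=\{\F<c+\eta\}$ and $n=\alpha(c-\eta)$. By (b), the class $w^n\ev^*\xi$ vanishes on
$(Y\setminus U',\M_0)$, so it comes from $H_G^*(Y,Y\setminus U')$. The class $w$
comes from $H_G^*(Y,Y\cap U)$. The open sets $Y\setminus U'$ and $Y\cap U$ cover
$Y$, so the product of the two classes is zero. Thus $\alpha(c+\eta)\le n+1$.
\end{proof}

\subsection{Proof of Theorem~\ref{B}}
Let $\Sigma=\partial\Omega$. In exterior normal coordinates the ambient metric is
$dt^2+g_t$, for small $t\ge0$. For small $\varepsilon>0$, choose a smooth function
$\tau$ with $\tau(t)=t$ near $0$, $0\le\tau'\le1$, and $\tau'=0$ for
$t\ge\varepsilon$. Attach to $\overline\Omega$ the cylinder
$\Sigma\times\left[0,\infty\right[$ with the metric $dt^2+g_{\tau(t)}$. The result
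is a complete manifold $X_\varepsilon$.

Along a unit speed geodesic $(\theta,t)$ in the cylinder,
$\ddot t=\frac12\tau'(t)\,(\partial_tg)_{\tau(t)}(\dot\theta,\dot\theta)$. So
$|\ddot t|\le C$, with $C$ independent of $\varepsilon$, and $\ddot t=0$ for
$t\ge\varepsilon$. While $t$ increases, $\dot t^2$ can therefore drop by at most
$2C\varepsilon$. Consequently
\begin{equation}\label{escape}
\text{a geodesic that leaves $\overline\Omega$ with $\dot t^2>2C\varepsilon$
never returns.}
\end{equation}

Choose $L'<L$ greater than all the lengths in the sweepout. Let $K_\varepsilon$ be
the set of Proposition~\ref{minimax} for $X_\varepsilon$ and $L'$.

Suppose that, for some $\varepsilon$, all elements of $K_\varepsilon$ are OGCs. An
OGC is determined by its initial point, so its image determines it up to reversal.
Whether $K_\varepsilon$ is infinite or finite, we obtain $N$ distinct OGCs of length
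less than $L$.

Otherwise, for each small $\varepsilon$ pick $\gamma_\varepsilon\in K_\varepsilon$
that is not an OGC. By \eqref{escape}, it starts into $\Omega$ and arrives from
$\Omega$. So it meets $\Sigma$ at some interior instant, and it begins and ends with
two chords of $\overline\Omega$ that do not overlap. After a reversal, the first
chord has length at most $L'/2$. At the far end of this chord we have
$\dot t^2\le2C\varepsilon$, by \eqref{escape}.

These chords start orthogonally, so their lengths are bounded below by the width of
an interior normal collar. As $\varepsilon\to0$, a subsequence converges to a
nonconstant geodesic in $\overline\Omega$ of length at most $L'/2$. The limit is
orthogonal to $\Sigma$ at its start and tangent to $\Sigma$ at its end. Any earlier
return to $\Sigma$ is also tangential. Stopping at the first return gives an O--T
chord of length less than $L/2$. \qed

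\section{Brake orbits}

\subsection{Proof of Theorem~\ref{C}}
We first recall Seifert's collar \cite{seifert}; see also \cite{GZ,GGP1}. For
$A\in\partial W$, let $q_A$ be the solution released from rest at $A$. Its Jacobi
length up to time $t$ is
\[
r=\sqrt2\int_0^t\big(E-V(q_A)\big)\,dt .
\]
The point $q_A(t)$ is even in $t$, hence a smooth function of $(A,t^2)$. Its
derivative in $t^2$ at $t=0$ is $-\frac12\nabla V(A)$. So $(A,t^2)$ are coordinates
on a collar $\{r\le\delta_0\}$ of $\partial W$. In these coordinates
$r=t^3b(A,t^2)$, with $b$ smooth and positive. Thus $r^{2/3}$ is a smooth defining
function of $\partial W$. The first variation of the action gives
$\sqrt2\,\nabla r=\dot q_A$, so the arcs $q_A$ are orthogonal to the level sets
of $r$.

For $0<\delta<\delta_0$, give $\overline\Omega_\delta=W\setminus\{r<\delta\}$ the
Jacobi metric, which is $E-V$ times the given one. By the Maupertuis principle, a
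chord of $\overline\Omega_\delta$ that starts orthogonally is an arc of some $q_A$.
An OGC of length $l$ extends to a brake orbit of length $l+2\delta$. Distinct OGCs
give distinct brake orbits, because the orbit meets $\overline\Omega_\delta$ exactly
in the OGC.

Take a vector field $Z$ with $Z(r^{2/3})=1$ near $\partial W$. For small $\delta$,
its flow at time $\delta^{2/3}$ is a diffeomorphism $W\to\overline\Omega_\delta$,
and these maps tend to the identity in $C^1$. So there is $L'<L$ such that
$\overline\Omega_\delta$ has a sweepout with lengths less than $L'$ for all small
$\delta$. Apply Theorem~\ref{B}. If its first alternative holds for one such
$\delta<(L-L')/2$, we are done.

Otherwise the O--T chords give, for all small $\delta$, arcs
$q_{A_\delta}|_{[0,t_\delta]}$ that end on $\{r=\delta\}$ and have Jacobi length
between $\delta_0$ and $L'/2+\delta$. The times $t_\delta$ are bounded. Indeed,
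along solutions of energy $E$ the function $h=-\langle\nabla V,\dot q\rangle$ is
bounded, and
\[
\dot h=|\nabla V|^2-\operatorname{Hess}V(\dot q,\dot q)\ge c-C(E-V).
\]
Here $c>0$, because $\nabla V\ne0$ on $\partial W$. Integrating this inequality
bounds $t_\delta$ in terms of the Jacobi length.

A subsequence of the arcs therefore converges to an arc $q_A|_{[0,t]}$ that ends on
$\partial W$ and has Jacobi length between $\delta_0$ and $L'/2$. So $q_A$ is a
brake orbit of length less than $L/2$. \qed

\subsection{The limits of the method}
Let $V=\frac12\sum\omega_i^2x_i^2$ on $\R^N$ and $E>0$. Assume that the ratios
$\omega_i/\omega_j$, $i\ne j$, are irrational, and that $\omega_1>2\omega_i>0$ for
$i\ge2$. Since $q_A(t)=(A_i\cos\omega_it)_i$, the brake orbits are the $N$ axes of
the ellipsoid $W$. Their lengths are $\ell_i=\pi E/(\sqrt2\,\omega_i)$, so
$\ell_i>2\ell_1$ for $i\ge2$.

\begin{prop}\label{osc}
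For every $L>2\ell_1$, this well has a sweepout by curves of Jacobi length less than
$L$. If also $L\le\min_{i\ge2}\ell_i$, only one brake orbit is shorter than $L$.
\end{prop}

\begin{proof}
Only the first assertion needs proof. Rescale the coordinates so that $W$ is the
unit ball. Whenever we concatenate curves, we run each piece with one fixed
symmetric change of parameter that is stationary at both ends. This keeps the
families continuous in $C^1$.

For $A=(A_1,A')\in\partial W$, define $\sigma_A\colon[0,1]\to W$ as follows. It runs
straight from $A$ to $(-|A_1|,A')$, and then along the shortest arc of $\partial W$
to $(-1,0)$. This curve depends continuously on $A$. Its first piece is parallel to
the first axis and has Jacobi length at most $\ell_1(1-|A'|^2)\le\ell_1$. Its second
piece has Jacobi length zero.

Given $\eta>0$, put $s=\min\{1,|A-B|/\eta\}$. Let $\gamma_{A,B}$ follow $\sigma_A$ on
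$[0,s]$, go straight from $\sigma_A(s)$ to $\sigma_B(s)$, and return to $B$ along
$\sigma_B$. This is a sweepout. The middle piece is constant if $|A-B|\ge\eta$, and
otherwise its length tends to $0$ with $\eta$, uniformly in $A$ and $B$. So all
lengths are less than $L$ for small $\eta$.
\end{proof}

\begin{rem}\label{gap}
All the minimax levels used in \cite{GGP} are at most $M_0^2$. The argument given
for Proposition~3.8 there yields the hypothesis of (S) for $\Omega_\delta$, with any
prescribed admissible $M_0$, once the brake orbits are finite in number and $\delta$
is small. For the well above, Proposition~\ref{osc} makes every $M_0>2\ell_1$
admissible for small $\delta$. The proof in \cite{GGP} would thus produce $N$ brake
orbits shorter than $\min_{i\ge2}\ell_i$, while there is only one. So it fails for
Jacobi metrics as well, in every dimension.

The step that we cannot justify is \cite[Proposition~6.1]{GGP}. It claims that a set
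$\Lambda_*$ of curves is invariant under a descent flow. Curves of $\Lambda_*$ must
avoid a ball around $x_0$, and nothing in the construction keeps the flow from
pushing them into that ball. None of our results depends on this diagnosis.

More generally, Proposition~\ref{osc} shows that a proof of Seifert's conjecture
will have to find orbits that are longer than every curve of a well chosen sweepout.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BK} S.~V. Bolotin and V.~V. Kozlov, \emph{Librations in systems with many
degrees of freedom}, J. Appl. Math. Mech. \textbf{42} (1978).

\bibitem{bos} W. Bos, \emph{Kritische Sehnen auf Riemannschen
Elementarraumst\"ucken}, Math. Ann. \textbf{151} (1963), 431--451.

\bibitem{CGGP} D. Corona, R. Giamb\`o, F. Giannoni and P. Piccione, \emph{On the
relative category in the brake orbits problem}, Topol. Methods Nonlinear Anal.
(2023).

\bibitem{GGP1} R. Giamb\`o, F. Giannoni and P. Piccione, \emph{Orthogonal geodesic
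chords, brake orbits and homoclinic orbits in Riemannian manifolds}, Adv.
Differential Equations \textbf{10} (2005), 931--960.

\bibitem{exist} R. Giamb\`o, F. Giannoni and P. Piccione, \emph{Existence of
orthogonal geodesic chords on Riemannian manifolds with concave boundary and
homeomorphic to the $N$-dimensional disk}, Nonlinear Anal. \textbf{73} (2010),
290--337; arXiv:1003.3846.

\bibitem{two} R. Giamb\`o, F. Giannoni and P. Piccione, \emph{Multiple brake orbits
in $m$-dimensional disks}, Calc. Var. Partial Differential Equations \textbf{54}
(2015); arXiv:1503.05805.

\bibitem{OT} R. Giamb\`o, F. Giannoni and P. Piccione, \emph{Multiple orthogonal
geodesic chords in nonconvex Riemannian disks using obstacles}, Calc. Var. Partial
Differential Equations \textbf{57} (2018), 117; arXiv:1807.00887.

\bibitem{GGP} R. Giamb\`o, F. Giannoni and P. Piccione, \emph{Multiple orthogonal
geodesic chords and a proof of Seifert's conjecture on brake orbits},
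arXiv:2002.09687, version of June 2022.

\bibitem{GZ} H. Gluck and W. Ziller, \emph{Existence of periodic motions of
conservative systems}, Seminar on Minimal Submanifolds, Ann. of Math. Stud.
\textbf{103}, Princeton Univ. Press, 1983, 65--98.

\bibitem{grove} K. Grove, \emph{Condition (C) for the energy integral on certain
path spaces and applications to the theory of geodesics}, J. Differential Geom.
\textbf{8} (1973), 207--223.

\bibitem{LZ} C. Liu and D. Zhang, \emph{Seifert conjecture in the even convex case},
Comm. Pure Appl. Math. \textbf{67} (2014), 1563--1604.

\bibitem{LX} P. Liu and D. Xie, \emph{Multiplicity of brake Reeb orbits on real
prequantization bundles}, arXiv:2610.29917.

\bibitem{LS} L. Lusternik and L. Schnirelman, \emph{M\'ethodes topologiques dans les
probl\`emes variationnels}, Hermann, Paris, 1934.

\bibitem{seifert} H. Seifert, \emph{Periodische Bewegungen mechanischer Systeme},
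Math. Z. \textbf{51} (1948), 197--216.

\bibitem{struwe} M. Struwe, \emph{Variational Methods}, 4th ed., Springer, 2008.

\end{thebibliography}

\end{document}
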